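# Wheels are extremal: a strengthening of Swartz's inequality for broken circuit complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swartz bounded the $h$-vector of the broken circuit complex of a connected matroid in terms of its rank and beta invariant. We prove a stronger bound, which is strictly smaller in every nontrivial coordinate as soon as the matroid has a 3-connected minor of rank at least four. For 3-connected matroids of rank $r$ we obtain the optimal constants, gaining a factor of up to $r/4$; wheels are extremal. We also classify the equality cases of Swartz's inequality, which his paper left open.

## 1. Known and new results

Matroids are finite and nonempty, and terminology follows [O2]. For a matroid $M$ of rank $r$ with Tutte polynomial $T_M$, write
$$T_M(x,0)=\sum_{i=1}^r b_i(M)x^i,\qquad P_M(x)=T_M(x,0)/x .$$
If $M$ is loopless, $(b_r,\dots,b_1,0)$ is the $h$-vector of its broken circuit complex. The number $\beta(M)=b_1(M)$ is Crapo's beta invariant. Throughout, $y=1+x$, and $\preceq$ denotes coefficientwise inequality of polynomials in $x$.

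### Previous results

Swartz [S, Theorem 5.4] proved that a connected matroid of rank $r\ge2$ satisfies
$$b_i\le\binom{r-2}{i-1}\beta+\binom{r-2}{i-2},\qquad\text{that is,}\qquad P_M\preceq S_{r,\beta}:=(\beta+x)y^{r-2}.\tag{1}$$
The case $i=r-1$ is due to Brylawski [B2]. Swartz noted that no complete description of the equality cases was known.

The beta invariant of 3-connected matroids was studied by Oxley [O1]. Since Swartz's paper, Ardila, Denham and Huh [ADH] have proved that $(b_i)$ is log-concave. By work of Juhnke-Kubitzke and Le [JL], the $h$-vector is therefore strongly flawless. Upper bounds in terms of size, rank and shortest circuits appear in [LYG]. To my knowledge, (1) has remained the best upper bound in terms of $r$ and $\beta$ for $2\le i\le r-2$, even for 3-connected matroids.

### New results

**Theorem 1.** If $M$ is 3-connected of rank $r\ge3$, then
$$b_i(M)\le\frac1{r-1}\binom ri\,\beta(M)\qquad(2\le i\le r).$$
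The rank-$r$ wheel attains equality for all $i$ simultaneously.

Since
$$\frac1{r-1}\binom ri=\frac r{i(r-i)}\binom{r-2}{i-1},\tag{2}$$
for $2\le i\le r-2$ this divides the coefficient of $\beta$ in (1) by $i(r-i)/r$ and removes the additive term. No novelty is claimed for $i=r-1,r$, which follow from Tutte's Wheels-and-Whirls Theorem.

Theorem 1 leads to a strengthening of (1) for all connected matroids. Put $Q_{2,\beta}=\beta+x$, and for $t\ge3$ put
$$Q_{t,\beta}=\beta+\frac{\beta}{t-1}\sum_{i=2}^{t-2}\binom ti x^{i-1}+(\beta+1)x^{t-2}+x^{t-1}.$$

**Theorem 2.** Let $M$ be connected of rank $r\ge2$, let $\beta=\beta(M)$, and let $t$ be the largest rank of a 3-connected minor of $M$. Then
$$P_M\preceq y^{r-t}Q_{t,\beta}\preceq S_{r,\beta}.$$
If $t\ge4$, the second inequality is strict in every degree $1,\dots,r-2$. For all $3\le t\le r$, the first is an equality for a parallel connection of the rank-$t$ wheel with $r-t$ triangles.

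To describe equality in (1), we use the 2-sum decomposition [O2, §8.3] in the following form. A simple connected matroid of rank at least two is a spanning restriction $M=\widehat M\setminus D$. Here $\widehat M$ is an iterated parallel connection of simple 3-connected matroids of rank at least two, called *pieces*, and $D$ is a set of base points. Triangles are allowed as pieces. Fix such a decomposition.

**Theorem 3.** Let $M$ be simple and connected of rank $r$, and let $2\le i\le r-1$. Equality holds in (1) for $b_i$ if and only if both of the following hold.

1. All pieces are triangles, with at most one exception, which is $U_{2,n}$, $M(K_4)$ or the Fano matroid $F_7$.
2. Every point of $D$ lies in more than $i$ pieces.

As an application of Theorem 1, a 3-connected graph on $r+1$ vertices has at most $(3^r-3)\beta/(r-1)$ acyclic orientations, since their number is $T_M(2,0)$. Inequality (1) gives $2\cdot3^{r-2}(\beta+2)$.

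Deletion and contraction do not preserve 3-connectivity. We therefore prove an inequality for a connected spanning restriction of a 3-connected matroid, using a potential that records the deleted elements.

## 2. Preliminaries

We use (1) and the following standard facts; see [B1], [O2] and [S, §3].

**(F1)** If $M$ has a loop, then $P_M=0$. Otherwise $P_M$ is monic of degree $r-1$ and depends only on the simplification $\operatorname{si}(M)$. If $M$ is loopless with $k$ components, then $b_i>0$ for $k\le i\le r$, and $b_i=0$ otherwise. If $M$ is simple, then $b_{r-1}=|E(M)|-r$.

**(F2)** If $e$ is neither a loop nor a coloop, then $P_M=P_{M\setminus e}+P_{M/e}$. The direct sum of $A$ and $B$ has polynomial $xP_AP_B$. Their parallel connection has polynomial $P_AP_B$.

**(F3)** Suppose $N$ is connected and $N\setminus e=N_1\oplus N_2$. Then $N/e$ is connected. Also, $N$ is the series connection of the connected matroids $N/E(N_2)$ and $N/E(N_1)$, and $\beta(N)$ is the product of their beta invariants.

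**(F4)** (Wheels-and-Whirls Theorem.) A 3-connected matroid with at least four elements can be reduced to a wheel or whirl by single-element deletions and contractions, through 3-connected matroids. Here $U_{2,4}$ counts as the rank-2 whirl. The rank-$k$ whirl has $\beta=k$. The rank-$k$ wheel has $T(x,0)=y^k-y$, so $\beta=k-1$.

The last formula gives the equality assertions in Theorems 1 and 2.

For loopless $N$, let $\pi(N)$ be the product of the beta invariants of its components. For $a,a'\ge1$ we have
$$(aa'+x)y-(a+x)(a'+x)=(a-1)(a'-1)x\succeq0.\tag{3}$$
Suppose $N$ has rank $r$ and $m+1$ components, and put $\rho=r-m-1$. Then (1), (3) and (F2) give
$$P_N\preceq\pi(N)x^my^\rho,\qquad\text{and}\qquad P_N\preceq x^m(\pi(N)+x)y^{\rho-1}\ \text{ if }\rho\ge1.\tag{4}$$

**Lemma 4.** If $N$ is connected and $N\setminus e$ is disconnected, then
$$\beta(N/e)\ge\pi(N\setminus e)\qquad\text{and}\qquad P_{N\setminus e}\preceq xP_{N/e}.$$

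*Proof.* Every connected $N$ with at least two elements satisfies $\beta(N)\ge\pi(N\setminus e)$. This follows from (F2) if $N\setminus e$ is connected, and from (F3) and induction otherwise. In our situation $\beta(N/e)=\beta(N)$, so the first inequality holds.

We prove the second by induction on $|E(N)|$, under weaker hypotheses: $N$ is loopless, $e$ is not a coloop, and $N\setminus e=N|E_1\oplus N|E_2$ with $e\notin\operatorname{cl}(E_1)\cup\operatorname{cl}(E_2)$.

No other element is parallel to $e$, so we may assume $N$ is simple. If $N\setminus e$ has no circuit, then $P_{N\setminus e}=x^{r(N)-1}$, which is the leading term of $xP_{N/e}$.

Otherwise take distinct $f,f'$ in a circuit contained in, say, $E_1$. The flats $\operatorname{cl}(E_2\cup f)$ and $\operatorname{cl}(E_2\cup f')$ intersect in $\operatorname{cl}(E_2)$, so we may assume $e\notin\operatorname{cl}(E_2\cup f)$. Then both $N\setminus f$ and $N/f$ satisfy the hypotheses. Add their inequalities and use (F2). ∎

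**Lemma 5.** Let $K$ be connected and loopless. Let $X$ be a spanning set such that $K|X$ has $m+1$ components. Then some flat $F$ disjoint from $X$ satisfies $r(F)\le m$ and $\beta((K/F)|X)\ge\pi(K|X)$.

*Proof.* It suffices to find $I\subseteq E(K)-X$ with $|I|\le m$ and $\beta((K/I)|X)\ge\pi(K|X)$. Indeed, $(K/I)|X$ is then loopless, so $F=\operatorname{cl}(I)$ works.

We induct on $m$, taking $I=\emptyset$ if $m=0$. If $m\ge1$, replace $K$ by a minimal connected restriction containing $X$, and pick an element $d\notin X$. Then $K\setminus d$ is disconnected, so $K/d$ is connected.

No single component of $K|X$ spans $d$, since otherwise $K$ would be disconnected. So the component of $K|(X\cup d)$ containing $d$ consists of $d$ and at least two components of $K|X$. Apply (F3) and Lemma 4 to this component. They show that $(K/d)|X$ has fewer components than $K|X$, and that its value of $\pi$ is no smaller. Now apply induction to $K/d$. ∎

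The next lemma is a standard consequence of (F4); compare [O1].

**Lemma 6.** If $K$ is 3-connected with $n$ elements and rank $r\ge3$, then $\beta(K)\ge n-r-1$. If equality holds, $K$ has the rank-$r$ wheel as a restriction.

*Proof.* At each step in (F4), both the deletion and the contraction are connected, so $\beta$ drops by at least one. If the final wheel or whirl has rank $k$, then
$$\beta(K)\ge(k-1)+(n-2k)\ge n-r-1.$$
Equality forces the final matroid to be a wheel with $k=r$. ∎

## 3. A contractible element in a spanning restriction

The next proof uses the familiar method of uncrossing a maximal vertical 3-separation, as in [H] and [DGJSS].

**Lemma 7.** Let $K$ be 3-connected of rank $r\ge3$, and let $N=K|X$ be a connected spanning restriction. Let $L$ be empty or a line of $K$ with at least three points. Then there is $e\in X-L$ such that $N/e$ is connected and $\operatorname{si}(K/e)$ is 3-connected.

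*Proof.* **Reduction.** A loopless matroid with a connected spanning restriction is connected. So we may assume $X$ is minimal among connected spanning sets. Then $N\setminus e$ is disconnected, and hence $N/e$ is connected, for every $e\in X$.

It follows that $N$ has no triangle. Suppose $\{a,b,c\}$ is one, and write $N\setminus a=N|E_1\oplus N|E_2$. Neither side spans $a$, so we may assume $b\in E_1$, $c\in E_2$ and $r(E_1)\ge2$. Then $(E_1-b,\,E_2\cup a)$ separates $N/b$, a contradiction.

Since $N$ is spanning and has no coloops, $X$ has at least two elements outside every proper flat of $K$.

**Cuts.** Write $E=E(K)$. For sets with $U\cup V=E$, put $\lambda(U,V)=r(U)+r(V)-r$. By 3-connectivity, $\lambda(U,V)\ge2$ if neither set spans. Consequently $\lambda(U,V)\ge2$ also holds whenever both sets have rank at least two.

A *cut* is a pair $(A,B)$ of proper flats with $A\cup B=E$ and $\lambda(A,B)=2$. Both flats have rank at least three, and every line with at least three points lies in one of them. Since $\lambda(A,E-A)\ge2$, and likewise for $B$, we have
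$$\operatorname{cl}(E-A)=B,\qquad\operatorname{cl}(E-B)=A.\tag{5}$$
If $\operatorname{si}(K/f)$ is not 3-connected, lifting a 1- or 2-separation to $K$ gives a cut with $f$ in both flats.

Suppose the lemma fails. Then every $f\in X-L$ lies in both flats of some cut. Among cuts $(A,B)$ with $L\subseteq B$ and $A\cap B\cap X\ne\emptyset$, choose one with $B$ maximal. Fix $e\in A\cap B\cap X$.

Let $f\in X-B$, and take a cut $(A',B')$ with $f\in A'\cap B'$. By maximality, neither $A'$ nor $B'$ contains $B$. Both claims below also hold with $A'$ and $B'$ interchanged.

**Claim 1.** *If $r(B\cap B')\ge2$, then $r(A\cap A')\le2$.*

Submodularity gives
$$\lambda(A\cap A',B\cup B')+\lambda(A\cup A',B\cap B')\le4.$$
The second term is at least two, so the first is at most two. If $B\cup B'$ did not span, $(A\cap A',\operatorname{cl}(B\cup B'))$ would be a cut with $f$ in both flats, contradicting maximality. So $B\cup B'$ spans, and the claim follows.

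**Claim 2.** *$r(B\cap A')\ge2$.*

Otherwise $B\cap A'=\{z\}$ with $z\notin B'$, and $r(B\cap B')\ge2$. By Claim 1 and $r(A')\ge3$, the flat $\ell=A\cap A'$ is a line and $A'=\ell\cup z$. The set $E-B'$ is contained in $(\ell-f)\cup z$ and spans $A'$, so $|\ell|\ge3$.

Now $X$ has at least two elements outside $B'$. It has at most one in $\ell-f$, as $N$ has no triangle. Hence $z\in X$. Also $z\notin L$, since otherwise $L\not\subseteq B'$, giving $L\subseteq A'\cap B=\{z\}$.

So there is a cut $(A'',B'')$ with $z$ in both flats, and we may assume $\ell\subseteq A''$. Then $A'\subseteq A''$, so (5) gives $B''\subseteq B'$. This contradicts $z\in B''-B'$ and proves the claim.

By the two claims, for every $f\in X-B$ the flat $A$ is the union of two lines through $f$. Take distinct $f,f'\in X-B$. As $e,f,f'$ are not collinear,
$$A=\operatorname{cl}\{e,f\}\cup\operatorname{cl}\{f,f'\}=\operatorname{cl}\{e,f'\}\cup\operatorname{cl}\{f,f'\}.$$
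Thus $A=\operatorname{cl}\{f,f'\}\cup e$. Since $e\in B$, the set $E-B$ has rank at most two. This contradicts (5). ∎

## 4. The potential

Let $K$ have rank $r$ and ground set $E$, and let $X$ be a nonempty spanning set. Define
$$g_s(K,X)=\sum_{S\subseteq E-X,\ r(S)=s}(-1)^{|S|-s}\,\beta((K/S)|X).$$
This vanishes if $K$ has a loop, or if $s\notin\{0,\dots,r-1\}$.

For loopless $K$ and a flat $F$, let $\mu_K(F)$ be the absolute value of the Möbius function of $[\emptyset,F]$ in the lattice of flats. Equivalently, $\mu_K(F)=T_{K|F}(1,0)$, with $\mu_K(\emptyset)=1$. Grouping the sets $S$ by closure gives
$$g_s(K,X)=\sum_{\substack{F\text{ flat},\ r(F)=s\\F\cap X=\emptyset}}\mu_K(F)\,\beta((K/F)|X)\ \ge0.\tag{6}$$
Flats meeting $X$ contribute nothing, because they produce loops. In particular, $g_0(K,X)=\beta(K|X)$.

For a non-loop $d\notin X$, the definition gives
$$g_s(K,X)=g_s(K\setminus d,X)+g_{s-1}(K/d,X).\tag{7}$$
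By (F2) and induction on $|E-X|$, it follows that
$$\sum_sg_s(K,X)=\beta(K).\tag{8}$$

For $r\ge2$, define
$$\Phi(K,X)=\sum_{s=0}^{r-1}g_s(K,X)\,x^sy^{r-1-s},\qquad\Gamma(K,X)=\sum_{s=0}^{r-2}g_s(K,X)\,x^{s+1}y^{r-2-s}.$$

**Lemma 8.** Let $K$ be simple of rank $r\ge3$, let $X$ span, and suppose $e\in X$ is not a coloop of $K|X$. For $\Lambda\in\{\Phi,\Gamma\}$,
$$\Lambda(K,X)\succeq\Lambda(K,X-e)+\Lambda(K/e,X-e),\tag{9}$$
$$\Lambda(K,X-e)=\Lambda(K\setminus e,X-e)+x\Lambda(K/e,X-e).\tag{10}$$

*Proof.* Equation (10) is immediate from (7).

For (9), apply deletion–contraction of $e$ to each beta invariant in (6). This gives $g_s(K,X)=d_s+a_s$, where $d_s$ collects the deletion terms and $a_s$ the contraction terms. The contraction term of $F$ vanishes unless $H=\operatorname{cl}(F\cup e)$ meets $X$ only in $e$.

Weisner's theorem says that, for a flat $H$ containing $e$, $\mu_K(H)$ is the sum of $\mu_K(F)$ over the flats $F$ covered by $H$ that avoid $e$. Hence
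$$a_s=\sum_{\substack{H\text{ flat},\ r(H)=s+1\\H\cap X=\{e\}}}\mu_K(H)\,\beta((K/H)|(X-e)).$$
It follows that $g_s(K,X-e)=d_s+a_{s-1}$, with $a_{-1}=a_{r-1}=0$. Moreover, (F2) gives $\mu_K(H)\ge\mu_{K/e}(H-e)$, so $a_s\ge g_s(K/e,X-e)$. Using $y-x=1$, we obtain
$$\Phi(K,X)-\Phi(K,X-e)=\sum_{s=0}^{r-2}a_sx^sy^{r-2-s}\succeq\Phi(K/e,X-e),$$
$$\Gamma(K,X)-\Gamma(K,X-e)=\sum_{s=0}^{r-3}a_sx^{s+1}y^{r-3-s}+a_{r-2}x^{r-1}\succeq\Gamma(K/e,X-e).\qquad∎$$

## 5. Proof of Theorem 1

In this section, a subscript $j$ on a polynomial denotes its coefficient of $x^j$.

**Proposition 9.** Let $K$ be loopless of rank $r\ge2$, with $\operatorname{si}(K)$ 3-connected. Let $N=K|X$ be a connected spanning restriction. Write $P=P_N$, $\Phi=\Phi(K,X)$ and $\Gamma=\Gamma(K,X)$. Then
$$jP_j+\binom{r-2}j\le\Phi_j\qquad(j\ge0).\tag{A}$$
If $\operatorname{si}(N)\not\cong U_{3,4}$, then also
$$(j+1)P_j\le\Phi_j+\frac1j\Gamma_j\qquad(j\ge1).\tag{B}$$

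The terms with $s=0$ contribute to the right side of (B) exactly
$$\beta(N)\left[\binom{r-1}j+\frac1j\binom{r-2}{j-1}\right]=\frac{j+1}{r-1}\binom r{j+1}\beta(N).\tag{11}$$
When $N=K$ there are no other terms. Since $P_j=b_{j+1}(N)$, Theorem 1 follows from (B).

*Proof of Proposition 9.* We induct on $r$, and for fixed $r$ on $|X|$. We may simplify $K$, choosing representatives in $X$ whenever possible. By (6), this changes none of the three polynomials.

If $r=2$, then $P=\beta(N)+x$, $\Phi\succeq\beta(N)y$ and $\Gamma=\beta(N)x$. Both assertions follow from $\beta(N)\ge1$.

Let $r\ge3$. Choose $e$ by Lemma 7, where $L$ is the closure of a triangle of $N$ if there is one, and is empty otherwise. Write $P',\Phi',\Gamma'$ for the polynomials of $(K,X-e)$, and $\bar P,\bar\Phi,\bar\Gamma$ for those of $(K/e,X-e)$. The latter pair satisfies the hypotheses of the proposition. By (F2) and (9),
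$$P=P'+\bar P,\qquad\Phi\succeq\Phi'+\bar\Phi,\qquad\Gamma\succeq\Gamma'+\bar\Gamma.\tag{12}$$

When $N\setminus e$ is disconnected, let it have $m+1\ge2$ components, and put $\pi=\pi(N\setminus e)$ and $\rho=r-m-1$. Lemma 4 gives
$$P'\preceq x\bar P,\qquad\bar\Phi\succeq\beta(N/e)y^{r-2}\succeq\pi y^{r-2}.\tag{13}$$
Since $K\setminus e$ is connected, Lemma 5 and (6) give $g_s(K\setminus e,X-e)\ge\pi$ for some $s\le m$. As $y\succeq x$, equation (10) yields
$$\Phi'\succeq x\bar\Phi+\pi x^my^\rho,\qquad\text{and}\qquad\Gamma'\succeq x\bar\Gamma+\pi x^{m+1}y^{\rho-1}\ \text{ if }\rho\ge1.\tag{14}$$

### Step 1: proof of (A)

For $j=0$, (A) says $\beta(N)\ge1$. Let $j\ge1$. If $N\setminus e$ is connected, (A) follows from (12) and induction. Otherwise, (12), (14), (4), induction and (13) give
$$\begin{aligned}
\Phi_j&\ge\bar\Phi_j+\bar\Phi_{j-1}+P'_j\\
&\ge j\bar P_j+\binom{r-3}j+(j-1)\bar P_{j-1}+\binom{r-3}{j-1}+P'_j\\
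&\ge jP_j+\binom{r-2}j.
\end{aligned}$$

### Step 2: two direct cases of (B)

*Suppose $r=3$ and $N$ has no triangle.* Then $N=U_{3,n}$ with $n\ge5$, and $P=\binom{n-2}2+(n-3)x+x^2$. By (11), it suffices that $2(n-3)\le3\beta(N)$ and $2\le\beta(N)$. Both hold.

*Suppose $N$ is a circuit and $r\ge4$.* Then $P=1+x+\dots+x^{r-1}$, and (11) proves (B) for $j\le r-2$.

Let $j=r-1$ and $g=g_{r-1}(K,X)$. By (8), $\Phi_{r-1}=\beta(K)$ and $\Gamma_{r-1}=\beta(K)-g$. By (A), $\beta(K)\ge r-1$. Thus (B) holds unless $\beta(K)=r-1$ and $g>0$.

In that case $K$ has a hyperplane disjoint from $X$, so $|E|\ge(r+1)+(r-1)=2r$. By Lemma 6, $K$ is the rank-$r$ wheel, and $E-X$ is that hyperplane. A Hamilton cycle of the wheel uses two consecutive spokes and all rim edges except the one between them. Since $r\ge4$, two consecutive unused spokes span a rim edge in $X$. So $E-X$ is not a flat, a contradiction.

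### Step 3: the remaining cases of (B)

Now neither $N\setminus e$ nor $\operatorname{si}(N/e)$ is $U_{3,4}$. Indeed, if $N$ has a triangle, both minors retain one by the choice of $L$. Otherwise $r\ge4$ and $N$ is not a circuit, so $N/e$ is simple of nullity at least two.

If $N\setminus e$ is connected, (B) therefore follows from (12) and induction.

Suppose $N\setminus e$ is disconnected. Since $N$ is simple, connected and not a circuit, $\rho\ge1$. By (12) and induction for $N/e$, it suffices to prove
$$(j+1)P'_j\le\Phi'_j+\Gamma'_j/j.$$
Put $i=j-m$. We may assume $0\le i\le\rho$, since otherwise $P'_j=0$. Set
$$p=P'_j,\qquad u=\binom{\rho-1}i,\qquad v=\binom{\rho-1}{i-1},\qquad Z=\bar\Phi_{j-1}+\frac1j\bar\Gamma_{j-1}.$$
By (14), it suffices to prove
$$(j+1)p\le Z+\pi\left(u+v+\frac vj\right).\tag{15}$$
From (4) and (13) we have
$$p\le\pi u+v,\qquad p\le\bar P_{j-1},\qquad Z\ge\pi\binom{r-2}{j-1}.\tag{16}$$

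For $j\ge2$ we need two more lower bounds on $Z$. The induction hypotheses for $N/e$, at index $j-1$, give
$$\bar\Phi_{j-1}\ge(j-1)p+\binom{r-3}{j-1},\qquad Y:=\bar\Phi_{j-1}+\frac{\bar\Gamma_{j-1}}{j-1}\ge jp.$$
Since $Z=\frac1j\bar\Phi_{j-1}+\frac{j-1}jY$, we obtain
$$Z\ge\left(j-\frac1j\right)p+\frac1j\binom{r-3}{j-1}.\tag{17}$$

Next, since $j\le r-1$, for $0\le s\le j-2$ we have
$$\binom{r-3-s}{j-2-s}=\frac{j-1-s}{r-2-s}\binom{r-2-s}{j-1-s}\le\frac{j-1}{r-2}\binom{r-2-s}{j-1-s}.$$
Comparing the definitions term by term gives $\bar\Gamma_{j-1}/(j-1)\le\bar\Phi_{j-1}/(r-2)$. Hence $\bar\Gamma_{j-1}/(j-1)\le Y/(r-1)$, and
$$Z=Y-\frac{\bar\Gamma_{j-1}}{j(j-1)}\ge\left(1-\frac1{j(r-1)}\right)Y\ge\left(j-\frac1{r-1}\right)p.\tag{18}$$

We verify (15) in four cases.

**Case 1: $i=0$.** Here $j=m$, $u=1$, $v=0$ and $p\le\pi$. Since $r-2\ge m$, (16) gives $Z\ge m\pi$. This proves (15).

**Case 2: $i\ge1$ and $\pi=1$.** Here $p\le u+v$, and
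$$\binom{r-3}{j-1}=\binom{(\rho-1)+(m-1)}{i+(m-1)}\ge u.$$
By (17), the right side of (15) is at least
$$\left(j-\frac1j\right)p+\left(1+\frac1j\right)(u+v)\ge(j+1)p.$$

**Case 3: $i\ge1$, $\pi\ge2$, and at least one of $i\ge2$, $m=1$, $\rho\le m+1$ holds.** Here $p\le\pi(u+v/2)$. By (18), it suffices that
$$\frac{u+v/2}{r-1}\le\frac v2+\frac vj.$$
Since $u/v=(\rho-i)/i$, this is equivalent to
$$\frac{\rho/i-1/2}{\rho+m}\le\frac12+\frac1{i+m}.$$
If $i\ge2$ or $\rho\le m+1$, the left side is at most $1/2$. If $i=m=1$, the left side is less than $1$ and the right side equals $1$.

**Case 4: $i=1$, $\pi\ge2$, $m\ge2$ and $\rho\ge m+2$.** Here $j=m+1$, $u+v=\rho$ and $p\le\pi(\rho-1/2)$. By (16), it suffices that
$$\binom{\rho+m-1}m\ge(m+1)\rho-\frac{m+2}2.$$
For $m=2$ this is $(\rho-1)(\rho-4)\ge0$, which holds. For $m\ge3$ we have $\rho\ge5$, so
$$(\rho+1)(\rho+2)\cdots(\rho+m-1)\ge6\prod_{l=4}^{m+1}l=(m+1)!.$$
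The binomial coefficient is then at least $(m+1)\rho$.

This proves (15), Proposition 9 and Theorem 1. ∎

## 6. Proofs of Theorems 2 and 3

We may assume $M$ is simple. Write $M=\widehat M\setminus D$, with pieces $M_1,\dots,M_c$ of ranks $r_k$ and beta invariants $\beta_k$. Then
$$r-1=\sum_k(r_k-1),\qquad P_{\widehat M}=\prod_kP_{M_k}.$$
Each piece is isomorphic to a minor of $M$. Each 3-connected minor of $M$ of rank at least three is isomorphic to a minor of a piece [O2, §8.3]. Hence $t=\max_kr_k$.

Let $d(q)\ge2$ be the number of pieces containing a base point $q$.

**Lemma 10.** We have $P_M\preceq P_{\widehat M}$. For $1\le i\le r-1$, equality $b_i(M)=b_i(\widehat M)$ holds if and only if $d(q)>i$ for all $q\in D$. In particular, $\beta(M)=\prod_k\beta_k$.

*Proof.* Order $D$ arbitrarily as $q_1,q_2,\dots$. By (F2),
$$P_{\widehat M}-P_M=\sum_lP_{\widehat M\setminus\{q_1,\dots,q_{l-1}\}/q_l}.$$
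Contracting an element of a piece leaves that piece connected, so $\widehat M/q$ has exactly $d(q)$ components. The $l$-th minor in the sum is a spanning restriction of $\widehat M/q_l$. It is therefore loopless of rank $r-1$ with at least $d(q_l)$ components, and it has exactly that many when $l=1$. Any point of $D$ can be placed first, so (F1) completes the proof. ∎

*Proof of Theorem 2.* For $t=2$ the statement is (1). Let $t\ge3$, and let $M_1$ have rank $t$. By Lemma 6,
$$b_{t-1}(M_1)=|E(M_1)|-t\le\beta_1+1.$$
Together with Theorem 1, this gives $P_{M_1}\preceq Q_{t,\beta_1}$. That is the first inequality when $r=t$.

If $r>t$, put $\beta'=\beta/\beta_1$. By Lemma 10, (1) and (3),
$$P_M\preceq Q_{t,\beta_1}(\beta'+x)y^{r-t-1}.$$
Write $Q_{t,a}=aA+C$, where $C=x^{t-2}+x^{t-1}$ and $A$ does not depend on $a$. The coefficients of $A$ in degrees $0,\dots,t-2$ are at least one, so $xA\succeq C$. Therefore
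$$yQ_{t,\beta}-(\beta'+x)Q_{t,\beta_1}=(\beta'-1)(\beta_1xA-C)\succeq0.$$
This proves the first inequality.

For the second, note that $Q_{3,\beta}=S_{3,\beta}$. For $t\ge4$, the difference $S_{t,\beta}-Q_{t,\beta}$ vanishes in degrees $0$ and $t-1$. It is positive in degrees $1,\dots,t-3$ by (2), and its coefficient in degree $t-2$ is $t-3>0$. Multiplying by $y^{r-t}$ gives positive coefficients in all degrees $1,\dots,r-2$. ∎

*Proof of Theorem 3.* Consider the chain
$$P_M\preceq\prod_kP_{M_k}\preceq\prod_kS_{r_k,\beta_k}\preceq S_{r,\beta}.$$
We must determine when all three inequalities are equalities in degree $i-1$. By Lemma 10, equality in the first is condition 2.

If $P_{M_k}\ne S_{r_k,\beta_k}$, then $r_k\ge3$ and $S_{r_k,\beta_k}-P_{M_k}$ is positive in all degrees $1,\dots,r_k-2$. For $r_k=3$ this holds because the constant and leading terms agree. For $r_k\ge4$ the difference is always positive in these degrees, by Theorem 2. The other factors have all coefficients positive, so the second inequality is then strict in every degree $1,\dots,r-2$.

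Similarly, by (3), the third inequality is strict in all these degrees if two of the $\beta_k$ exceed one. Otherwise it is an equality.

A piece has $\beta_k=1$ exactly when it is a triangle, since $\beta_k\ge r_k-1$ and $\beta(U_{2,n})=n-2$. Every rank-2 piece satisfies $P_{M_k}=S_{2,\beta_k}$. A rank-3 piece $K$ with $n$ elements satisfies $P_K=S_{3,\beta(K)}$ exactly when $\beta(K)=n-4$. It remains to show that this happens exactly for $M(K_4)$ and $F_7$.

These two matroids have $(n,\beta)=(6,2)$ and $(7,3)$. Conversely, let $\beta(K)=n-4$. By Lemma 6, $K$ has $M(K_4)$ as a restriction. Add the remaining points one at a time. By (F2), a new point lying on exactly $l$ lines increases $\beta$ by $l-2$.

The lines through a new point partition the previous points into flats of rank at most two. The matroid $M(K_4)$ has no partition into two such flats, so each addition increases $\beta$ by at least one. Hence each must have $l=3$.

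The only partition of $M(K_4)$ into three such flats consists of its three pairs of opposite edges. So the first added point, if there is one, produces $F_7$. Any two lines of $F_7$ meet, so three disjoint proper flats of $F_7$ cover at most five points. Thus no further point can be added. ∎
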